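\documentclass{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\eg}{\widehat{g}}
\newcommand{\egp}{\widehat{g}^{+}}
\newcommand{\nog}{\widetilde{g}}
\newcommand{\nogp}{\widetilde{g}^{+}}
\newcommand{\Forb}{\mathrm{Forb}}
\newcommand{\Gc}{\mathcal{G}^{\circ}_{xy}}
\newcommand{\Cc}{\mathcal{C}^{\circ}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Cas}{\mathcal{S}}
\newcommand{\Hop}{\mathcal{H}}
\newcommand{\Hw}{\mathcal{H}^{\mathrm{w}}}
\newcommand{\NN}{\mathbb{N}}

\begin{document}

\begin{frontmatter}
\title{Excluded minors beyond the Klein bottle. Connectivity two and small hoppers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mohar and \v{S}koda classified the excluded minors of connectivity 2 for the Klein bottle. We extend their classification to the nonorientable surfaces of genus 3, 4 and 5, and give a more general criterion that holds for every nonorientable surface. The extension rests on new results about the building blocks called hoppers. We prove that there are no hoppers of Euler genus at most 4. In particular, every excluded minor for the Klein bottle or the torus, whatever its connectivity, embeds in the surface with three crosscaps. In contrast, weak hoppers occur in excluded minors for every nonorientable surface beyond the Klein bottle. Finally, we show that 4 is the least Euler genus of a graph in which every edge deletion lowers the Euler genus by two. It is attained by the non-incidence graph of the Fano plane.
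\end{abstract}
\end{frontmatter}

\section{Introduction}

By a theorem of Robertson and Seymour~\cite{RS}, the set $\Forb(\Sigma)$ of minor-minimal graphs with no embedding in a surface $\Sigma$ is finite. Its members, the \emph{obstructions} for $\Sigma$, have been listed only for the sphere and for the projective plane~\cite{Arch,GHW}. For the torus there are large partial lists~\cite{MW} and complete lists in special cases, such as connectivity 2~\cite{MStorus} and graphs with no $K_5$ minor~\cite{Ulrigg}. For general surfaces there are bounds on the order of an obstruction~\cite{HK}.

Let $\NN_k$ be the nonorientable surface of genus $k$, and let $\E_k$ be the class of minor-minimal graphs whose Euler genus $\eg$ exceeds $k$. Mohar and \v{S}koda~\cite{MS1} described the two sides of a 2-vertex-cut in a graph that is critical for the Euler genus. Each side is essentially a critical graph itself, or it is a \emph{cascade}, or it is a \emph{weak hopper} of one of two kinds. To pass from this description to the obstructions for a given surface, one must control the graphs in which deleting or contracting an edge lowers the genus by two. These include the weak hoppers and the \emph{hoppers}, in which every such operation has this effect. Mohar and \v{S}koda showed that none of these graphs has Euler genus at most 2. With their list of small cascades~\cite{MS2}, this gave the 668 obstructions of connectivity 2 for $\NN_2$. They did not construct a hopper or a weak hopper of any genus.

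In this paper we carry the classification \cite[Theorem~5.11 and Corollary~6.5]{MS1} three surfaces further. Theorems~\ref{th-euler} and~\ref{th-main} describe the graphs of connectivity 2 in $\E_k$ and in $\Forb(\NN_k)$ for all $k\le5$. Two new phenomena appear. Weak hoppers are needed from $\NN_3$ on, and for $\NN_4$ there is a further family, built from toroidal graphs that do not embed in the Klein bottle. The description does not remain true for all $k$: it fails for every $k\ge24$ (Corollary~\ref{cr-sharp}). Theorem~\ref{th-all} is a less explicit criterion that holds for every $k$. These are structural classifications. We do not count the obstructions, since already for $\NN_3$ this would require the unknown class $\E_2$.

Most of the work concerns hoppers, and it needs no assumption on connectivity. The outcome is shown in Table~\ref{tb-hoppers}. It implies that every obstruction for the Klein bottle has nonorientable genus exactly 3 (Corollary~\ref{cr-three}). This settles the case of $\NN_2$ and $\NN_3$ in the question of Archdeacon, Richter and \v{S}ir\'a\v{n} (see~\cite{MS1}) whether one graph can be an obstruction for two nonorientable surfaces. Contractions are essential in the proof. In Section~\ref{sc-fano} we exhibit a graph on 14 vertices that has Euler genus 4 and becomes toroidal when any edge is deleted, and we show that no smaller Euler genus allows such a drop.

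\begin{table}[h]
\centering
\begin{tabular}{|l|c|l|}
\hline
Class (genus $k+1$) & Empty by \cite{MS1} & This paper\\
\hline
hoppers $\Hop_k(\eg)$, $\Hop_k(\egp)$ & $k\le1$ & empty for $k\le3$\\
weak hoppers $\Hw_k(\eg)$ & $k\le1$ & nonempty for every $k\ge2$\\
weak hoppers $\Hw_k(\egp)$ & $k\le1$ & empty for $k\le2$, nonempty for $k\ge16$\\
\hline
\end{tabular}
\caption{Existence of hoppers. The classes are defined in Section~\ref{sc-terminals}.}
\label{tb-hoppers}
\end{table}

The framework of graphs with terminals, and its combination with Richter's formulas for 2-sums~\cite{RichterE,RichterN}, are taken from~\cite{MS1}. Our own arguments use no computer, but Lemma~\ref{lm-known} quotes computer-assisted results of that paper.

\section{Preliminaries}

We follow~\cite{MT} for graphs on surfaces. Graphs are simple unless stated otherwise; parallel edges have no effect on embeddability. A \emph{minor-operation} $\mu$ is the deletion or contraction of one edge, and $\mu G$ is the resulting graph. A vertex of degree 3 is \emph{cubic}.

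Let $\nog(G)$ be the least $k\ge1$ such that $G$ embeds in $\NN_k$, and put $\sigma(G)=\nog(G)-\eg(G)$. Then $\sigma(G)\in\{0,1\}$, and $\sigma(G)=0$ if $\eg(G)$ is odd. Hence $\Forb(\NN_k)=\E_k$ for odd $k$. An edge can always be added along a twisted handle, so
\begin{equation}\label{eq-handle}
\eg(G)\le\nog(G)\le\eg(G-e)+2.
\end{equation}

\begin{theorem}[Stahl and Beineke~\cite{SB}]\label{th-blocks}
The Euler genus is additive over blocks, and $\sigma$ is multiplicative over blocks.
\end{theorem}

Embeddings of connected graphs with minimum Euler genus are cellular. For a cellular embedding of Euler genus $h$ with $n$ vertices and $m$ edges, Euler's formula gives
\begin{equation}\label{eq-euler}
\sum_f(|f|-4)=4n-2m+4h-8,
\end{equation}
where $|f|$ is the length of the face $f$. A triangle-free graph $G$ with $n\ge3$ satisfies
\begin{equation}\label{eq-edges}
m\le2n-4+2\eg(G).
\end{equation}
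If the minimum degree is at least 2, then a face that visits some vertex $j$ times has length at least $3j$. In particular, faces of length at most 5 are then cycles.

We use a standard surgery; see \cite[Operation~3.1]{EZ}. Take an interval of consecutive edges at a vertex $w$, and lead these edges through a new crosscap placed close to $w$. This reverses the interval in the rotation at $w$, and it joins the two faces that flank the interval. For planar graphs, the first part of the next lemma appears in~\cite{MS2}.

\begin{lemma}\label{lm-crosscap}
Let $e=uv$ be an edge of $H$, and let $\Sigma$ be a surface of Euler genus at most $\eg(H)-2$.
\begin{enumerate}[label=\rm(\roman*)]
\item Suppose that $H-e$ is embedded in $\Sigma$. Then no vertex lies both on a face containing $u$ and on a face containing $v$. Consequently, $e$ lies in no triangle. Moreover, if $uvpq$ is a 4-cycle, then $pv$ and $pq$ are not consecutive at $p$, and so $\deg p\ge4$.
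\item Suppose that $H/e$, with its parallel edges kept, is embedded in $\Sigma$. Call an angle at the contracted vertex \emph{mixed} if one of its edges comes from $u$ and the other from $v$. Then there are at least six mixed angles. Consequently, $\deg u\ge4$ and $\deg v\ge4$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If two such faces had a common vertex, then one crosscap would join them and allow us to insert $e$. This would embed $H$ with Euler genus less than $\eg(H)$. The consequences follow by considering the third vertex of the triangle, or the vertex $q$.

(ii) The number of mixed angles is even. If it is at most two, then the contraction can be undone in $\Sigma$. If it is four, then the rotation has the form $U_1V_1U_2V_2$, where the intervals $U_i$ come from $u$ and the intervals $V_i$ from $v$. Reversing $V_1U_2$ costs one crosscap and leaves two mixed angles. In both cases $H$ embeds with Euler genus less than $\eg(H)$.
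\end{proof}

\section{Graphs with terminals}\label{sc-terminals}

Consider graphs with two distinguished vertices $x,y$, the \emph{terminals}. A vertex obtained by contracting an edge at a terminal is that terminal. We write $G^+$ for $G$ with the edge $xy$ added, and $G/xy$ for $G$ with its terminals identified. Let $\Gc$ be the class of such graphs in which $x$ and $y$ are nonadjacent. Members of $\Gc$ are assumed to have at least one edge and no isolated vertices other than terminals. Put
\[
\egp(G)=\eg(G^+),\qquad \nogp(G)=\nog(G^+),\qquad \theta(G)=\egp(G)-\eg(G).
\]
By \eqref{eq-handle}, we have $\eg\le\egp\le\nogp\le\eg+2$.

If $G_1$ and $G_2$ share only their terminals, then their union $G$ is the \emph{$xy$-sum} of the \emph{parts} $G_1,G_2$. In this situation we always write
\[
a_i=\eg(G_i),\quad b_i=\egp(G_i),\quad \theta_i=b_i-a_i,\quad \sigma_i=\sigma(G_i^+),\quad \eta=\theta_1+\theta_2.
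\]
We quote Richter's formulas in the form given in~\cite{MS1}.

\begin{theorem}[Richter~\cite{RichterE,RichterN}]\label{th-richter}
If $G$ is the $xy$-sum of connected graphs $G_1$ and $G_2$, then
\begin{align*}
\eg(G)&=\min\{a_1+a_2+2,\ b_1+b_2\}, & \eg(G^+)&=b_1+b_2,\\
\nog(G)&=\min\{a_1+a_2+2,\ b_1+b_2+\sigma_1\sigma_2\}, & \nog(G^+)&=b_1+b_2+\sigma_1\sigma_2.
\end{align*}
\end{theorem}

The following lemma extends \cite[Lemma~3.6]{MS1} to $\nogp$, by the same argument.

\begin{lemma}\label{lm-cutedge}
Contracting a cutedge of a connected graph $G\in\Gc$ changes none of $\eg$, $\egp$ and $\nogp$.
\end{lemma}

\begin{proof}
Let $e=zw$ be the cutedge. Theorem~\ref{th-blocks} gives the claim for $\eg$, and for all three parameters if $e$ does not separate $x$ from $y$. Otherwise, let $A$ and $B$ be the components of $G-e$, with $x,z\in V(A)$ and $y,w\in V(B)$. Since $e\ne xy$, we may assume that $w\ne y$. Then $G^+$ is the $zy$-sum of $A+xy$ and $B+e$. The edge $e$ is pendant in $B+e$, and it has an end of degree 2 in $B+e+zy$. Its contraction therefore preserves the three parameters of this part, and Theorem~\ref{th-richter} applies.
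\end{proof}

We now recall the building blocks of~\cite{MS1}. Let $G\in\Gc$, and let $P$ be a parameter.
\begin{itemize}
\item $G$ is \emph{$P$-critical}, written $G\in\Cc(P)$, if every minor-operation lowers $P$.
\item $G$ is a \emph{$P$-hopper}, written $G\in\Hop(P)$, if every minor-operation lowers $P$ by at least 2.
\item $G$ is a \emph{cascade}, written $G\in\Cas$, if every minor-operation lowers $\eg$ or $\egp$, but $G\notin\Cc(\eg)\cup\Cc(\egp)$.
\item $G$ is a \emph{weak $\eg$-hopper}, written $G\in\Hw(\eg)$, if $G\notin\Cc(\egp)$ and every minor-operation that preserves $\egp$ lowers $\eg$ by at least 2.
\item $G$ is a \emph{weak $\egp$-hopper}, written $G\in\Hw(\egp)$, if $G\notin\Cc(\eg)$ and every minor-operation that preserves $\eg$ lowers $\egp$ by at least 2.
\end{itemize}
A subscript $k$ selects the members on which the named parameter ($\egp$ for cascades) equals $k+1$. Since $0\le\theta\le2$, a weak $\eg$-hopper has $\theta=0$ and is $\eg$-critical, and a weak $\egp$-hopper has $\theta=2$ and is $\egp$-critical.

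\begin{lemma}[Mohar and \v{S}koda {\cite[Lemmas~5.1, 5.3 and~5.5]{MS1}}]\label{lm-known}
\leavevmode
\begin{enumerate}[label=\rm(\roman*)]
\item The only graph in $\Cc_0(\eg)$ is $K_{3,3}$ with nonadjacent terminals. It also belongs to $\Cc_0(\egp)$.
\item If $G\in\Cc_1(\eg)\cup\Cc_1(\egp)\cup\Cas_1$, then $\nogp(G)\le2$.
\item The class $\Hw_1(\eg)$ is empty.
\end{enumerate}
In particular, if $G\in\Cc(\eg)$ and $\theta(G)>0$, then $\eg(G)\ge3$.
\end{lemma}

Part (i) refers to graphs without an isolated terminal. A graph with an isolated terminal has $\egp=\eg$ on all of its minors, so it is not a cascade or a weak hopper, and it cannot be a connected part.

\section{Hoppers of small genus}

The exceptional edge in the next theorem lets us treat $\eg$-hoppers and $\egp$-hoppers together.

\begin{theorem}\label{th-hoppers}
Let $H$ be a nonplanar graph. Suppose that every edge $e$, with at most one exception, satisfies $\eg(H-e)\le\eg(H)-2$ and $\eg(H/e)\le\eg(H)-2$. Then $\eg(H)\ge5$. In particular, $\Hop_k(\eg)$ and $\Hop_k(\egp)$ are empty for $k\le3$.
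\end{theorem}

\begin{proof}
Suppose that $\eg(H)\le4$. By Theorem~\ref{th-blocks}, we may replace $H$ by a nonplanar block. Call an edge \emph{ordinary} if it satisfies the two inequalities. For each ordinary edge $e$, fix embeddings of $H-e$ and $H/e$ of minimum Euler genus, which is at most 2. Every triangle contains an ordinary edge, and every vertex is incident with one. By Lemma~\ref{lm-crosscap}, $H$ is triangle-free and has minimum degree at least 4. We first observe:
\begin{equation}\label{eq-common}
\text{a vertex of degree 4 has at most two common neighbors with any other vertex.}
\end{equation}
Indeed, let $\deg p=4$, and let $v,q,q'$ be common neighbors of $p$ and $u$, named so that $uv$ is ordinary. In the embedding of $H-uv$, the edge $pv$ is consecutive with $pq$ or with $pq'$. This contradicts Lemma~\ref{lm-crosscap}(i).

Let $H$ have $n$ vertices and $m$ edges, and put $s=2m-4n=\sum_p(\deg p-4)$. Applying \eqref{eq-edges} to $H-e$ gives $m-1\le2n$, so $s\in\{0,2\}$. Thus at most 10 edges have an end of degree more than 4. Adjacent vertices have disjoint neighborhoods, so $n\ge8$ and $m\ge16$. Hence there is an ordinary edge whose ends both have degree 4.

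Let $e=uv$ be any such edge, and let $t(e)$ be the number of 4-cycles through $e$. These cycles correspond to the edges between $U=N(u)\setminus\{v\}$ and $V=N(v)\setminus\{u\}$. By \eqref{eq-common}, those edges form a matching, so $t(e)\le3$. The graph $H/e$ is simple, and \eqref{eq-euler} shows that its embedding satisfies
\begin{equation}\label{eq-contract}
\sum_f(|f|-4)\le4(n-1)-2(m-1)=-2-s.
\end{equation}
The contracted vertex $w$ has degree 6, and all its angles are mixed by Lemma~\ref{lm-crosscap}(ii). Therefore a face of length $\ell\in\{3,4\}$ at $w$ comes from an $(\ell+1)$-cycle through $e$, and different faces come from different cycles. Faces that avoid $w$ have length at least 4. By \eqref{eq-contract}, the number $\tau$ of triangular faces satisfies $2+s\le\tau\le t(e)\le3$. It follows that $s=0$. So $H$ is 4-regular, and this paragraph applies to every ordinary edge.

Suppose that $t(e)=3$, so that the matching between $U$ and $V$ is perfect. We claim that $e$ lies in no 5-cycle. Let $uvpzq$ be such a cycle, and let $q'\in U$ be matched to $p\in V$. Then $z\ne q'$, because $H$ is triangle-free. In the embedding of $H-e$, the edge $pq'$ is not consecutive with $pv$, by Lemma~\ref{lm-crosscap}(i). Since $\deg p=4$, the edge $pz$ is consecutive with $pv$, so $z$ lies on a face with $v$. By symmetry, $z$ lies on a face with $u$. This contradicts Lemma~\ref{lm-crosscap}(i) and proves the claim.

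Hence $H/e$ has no face of length 4 at $w$. A nontriangular face that visits $w$ exactly $j\ge1$ times then has $|f|-4\ge j$; for $j\ge2$ this follows from $|f|\ge3j$. The left side of \eqref{eq-contract} is thus at least $-\tau+(6-\tau)\ge0$, a contradiction.

We have shown that $t(e)=2$ for every ordinary edge. If there is an exceptional edge $e_0$, then $t(e_0)\le3$ by \eqref{eq-common}, and $\sum_e t(e)=2(2n-1)+t(e_0)$ is divisible by 4. So $t(e_0)=2$ as well.

Now attach a disk to every 4-cycle of $H$. The link of a vertex in the resulting complex is a 2-regular graph on four vertices. It is simple by \eqref{eq-common}, so it is a single cycle. The complex is therefore a closed surface with $n$ vertices, $2n$ edges and $n$ faces, and $\eg(H)\le2$. But then $H-e$ is planar for an ordinary edge $e$, contrary to \eqref{eq-edges}.
\end{proof}

\begin{corollary}\label{cr-three}
Every graph in $\E_2$, every obstruction for the Klein bottle, and every obstruction for the torus embeds in $\NN_3$.
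\end{corollary}

\begin{proof}
All proper minors of such a graph $H$ have Euler genus at most 2. Thus $\eg(H)\le4$ by \eqref{eq-handle}, and equality is excluded by Theorem~\ref{th-hoppers}.
\end{proof}

We also need a version in which the parameter that drops may depend on the operation.

\begin{lemma}\label{lm-mixed}
Let $G\in\Gc$ be connected. If every minor-operation lowers one of $\eg$, $\egp$ by at least 2, then $\eg(G)\ge3$ and $\egp(G)\ge4$.
\end{lemma}

\begin{proof}
If $\theta(G)=0$, then $G$ is a $\eg$-hopper, and if $\theta(G)=2$, then $G$ is a $\egp$-hopper. In both cases Theorem~\ref{th-hoppers} gives the result. So suppose that $\theta(G)=1$ and $\eg(G)\le2$, and let $n=|V(G)|$.

By Lemma~\ref{lm-crosscap}, $G$ is triangle-free and $G^+$ has minimum degree at least 4. For each $e\in E(G)$, the graph $G-e$ has at least $2n-2$ edges and is nonplanar by \eqref{eq-edges}. So deleting $e$ does not lower $\eg$ by 2, and hence $\eg(G^+-e)\le\egp(G)-2\le1$. Lemma~\ref{lm-crosscap}(i) now shows that $G^+$ is triangle-free. As $G^+-e$ has at least $2n-1$ edges, this contradicts \eqref{eq-edges}.
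\end{proof}

\section{Weak hoppers}

We shall use the following consequence of Hall's theorem~\cite{Hall}; see also~\cite{GK}. If $G$ contains a subdivision of $K_5$ with set of branch vertices $B$, but no subdivision of $K_{3,3}$, then every component of $G-B$ has at most two neighbors in $B$.

\begin{theorem}\label{th-weak-empty}
Every weak $\egp$-hopper has Euler genus at least 2. Equivalently, $\Hw_k(\egp)$ is empty for $k\le2$.
\end{theorem}

\begin{proof}
Let $G\in\Hw(\egp)$ and $H=G^+$. If $G$ is planar, then $G\in\Hop_1(\egp)$, which is impossible. Suppose that $\eg(G)=1$, so that $\eg(H)=3$. Every minor-operation that leaves $G$ nonplanar lowers $\eg(H)$ by at least 2.

A block of $H$ that does not contain $xy$ is nonplanar, because $G$ is $\egp$-critical. If there were such a block, then the block containing $xy$ would contradict Theorem~\ref{th-hoppers}. So $H$ is 2-connected and $G$ is connected. Criticality also shows that $H$ has no vertex of degree 2.

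Let $K\subseteq G$ be a subdivision of $K_{3,3}$ if there is one, and a subdivision of $K_5$ otherwise. Let $B$ be its set of branch vertices. Then
\begin{equation}\label{eq-outside}
\eg(H-e)\le\eg(H)-2\quad\text{for every }e\in E(H)\setminus E(K),\text{ including }e=xy.
\end{equation}
By Lemma~\ref{lm-crosscap}(i), every triangle of $H$ lies in $K$, and so has its vertices in $B$. If an edge $e$ of $G$ lies on a subdivided branch of $K$ or has an end outside $K$, then $G/e$ is nonplanar. Both ends of $e$ then have degree at least 4 in $H$, by Lemma~\ref{lm-crosscap}(ii). Consequently,
\begin{equation}\label{eq-cubic}
\text{a cubic vertex of $H$ lies in $B$, and its three edges are unsubdivided branches of $K$.}
\end{equation}

We claim that every component $Z$ of $G-B$ has at least three neighbors in $B$. Suppose not. Let $z=|V(Z)|$, let $r$ be the number of edges of $G$ between $Z$ and $B$, and let $Z'$ consist of $Z$ and these edges. The graph $Z'$ is triangle-free. By \eqref{eq-cubic}, we have $z\ge2$ and $2|E(Z)|+r\ge4z-2$. If $r\le2$, then $|E(Z)|\ge2z-2$. If $r\ge3$, then $|E(Z')|>2z=2(z+2)-4$. In either case $Z'$ is nonplanar.

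If $Z$ has only one neighbor in $B$, then it is disjoint from $K$, and Theorem~\ref{th-blocks} gives $\eg(G)\ge2$. If $Z$ has two neighbors $p,q$, then $G$ is the $pq$-sum of the connected graphs $Z'$ and $G-Z$. The graph $(G-Z)+pq$ is nonplanar, since $Z$ meets no branch of $K$ other than a branch from $p$ to $q$. Now Theorem~\ref{th-richter} gives $\eg(G)\ge2$. These contradictions prove the claim.

Since $K_6$ is projective planar, $G-B$ is not empty. By the claim and Hall's theorem, $K$ is a subdivision of $K_{3,3}$, and so $H$ is triangle-free. By the claim and \eqref{eq-cubic}, the number $n_3$ of cubic vertices of $H$ is at most 3. The terminals are not cubic in $H$, so $G$ has minimum degree at least 3. In the rest of the proof, ``cubic'' refers to degrees in $H$.

Embed $G$ in the projective plane. Since $2|E(G)|+2\ge4|V(G)|-n_3$, formula \eqref{eq-euler} gives
\begin{equation}\label{eq-projective}
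0\le\sum_f(|f|-4)\le n_3-2\le1.
\end{equation}
In particular, there is a cubic vertex. Let $p$ be any cubic vertex. By \eqref{eq-outside}, \eqref{eq-cubic} and Lemma~\ref{lm-crosscap}(i), every 4-cycle through $p$ lies in $K$. Its vertex opposite to $p$ is therefore one of the two other branch vertices in the color class of $p$. If all three faces at $p$ had length 4, then two of them would have the same opposite vertex and would share a path of length two. This is impossible, since the middle vertex of the path has degree at least 3. So $p$ lies on a face of length at least 5.

By \eqref{eq-projective}, we conclude that $n_3=3$ and that all three cubic vertices lie on one face of length 5. Each of the other two vertices of this face has a cubic neighbor, so all five vertices lie in $B$. As the face is odd, one of its edges $e$ joins two vertices of the same color class. The ends of $e$ are not cubic, by \eqref{eq-cubic}. Hence the three cubic vertices form a path, and each color class contains one of them. A cubic vertex in the class opposite to $e$ forms a triangle with $e$. This is the final contradiction.
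\end{proof}

We turn to constructions. To \emph{inflate} an edge $pq$ is to replace it by a new copy of $K_{3,3}$ in which $p$ and $q$ are nonadjacent vertices.

\begin{lemma}\label{lm-inflate}
Let $X'$ be obtained from a loopless multigraph $X$ by inflating an edge. Then $\eg(X')=\eg(X)+1$, and every minor-operation in the new copy of $K_{3,3}$ lowers $\eg(X')$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lm-known}(i), the copy $C$, with terminals $p,q$, has $\eg(C)=\egp(C)=1$. The equality follows from Theorem~\ref{th-blocks} if $pq$ is a cutedge, and from Theorem~\ref{th-richter} otherwise. For every minor-operation $\mu$ in $C$, the graph $(\mu C)^+$ is planar. So $\mu C$ can be drawn along the edge $pq$ in any embedding of $X$.
\end{proof}

Let $D$ consist of two disjoint copies of $K_{2,3}$ and three edges, the \emph{rungs}, that match the vertices of degree 2 in one copy with those in the other. This cubic graph is one of the 35 obstructions for the projective plane~\cite{Arch,GHW}. Deleting a rung makes it planar, so $\eg(D)=2$.

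\begin{theorem}\label{th-weak-exist}
The class $\Hw_k(\eg)$ is nonempty if and only if $k\ge2$. The class $\Hw_k(\egp)$ is nonempty for every $k\ge16$.
\end{theorem}

\begin{proof}
The class $\Hw_0(\eg)$ is empty by definition, and $\Hw_1(\eg)$ is empty by Lemma~\ref{lm-known}(iii). Let $k\ge2$, and let $uy$ be a rung of $D$. Form $X$ from $D$ by attaching a pendant path of length $k-1$ from $u$ to a new vertex $x$. In $X^+$, this path and $xy$ form a path parallel to $uy$. Hence $\eg(X)=\egp(X)=2$, and every minor-operation in $D$ other than the deletion of $uy$ lowers $\egp(X)$. On the other hand, $X-uy$ is planar, while $X^+-uy$ is a subdivision of $D$.

Let $W_k$ be obtained from $X$ by inflating all edges of the pendant path. By Lemma~\ref{lm-inflate}, $\eg(W_k)=\egp(W_k)=k+1$. Deleting $uy$ preserves $\egp$ and lowers $\eg$ by 2, and every other minor-operation lowers $\egp$. Thus $W_k\in\Hw_k(\eg)$.

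Now let $k\ge16$, and let $xy$ and $st$ be two rungs of $D$. Let $D'$ be a second copy of $D$ that meets $D$ exactly in $s$, $t$ and the common rung $st$. Put $Y=(D-xy)\cup D'$. Theorem~\ref{th-richter}, applied at $\{s,t\}$, gives
\[
\eg(Y)=2,\qquad \egp(Y)=4,\qquad \eg(Y-st)=\egp(Y-st)=2.
\]
Since $D-xy$ is planar, every minor-operation in $D'$ other than the deletion of $st$ lowers $\eg(Y)$. There are 13 edges of $Y$ outside $D'$. Subdivide one of them $k-16$ times, and inflate all the resulting $k-3$ edges outside $D'$. By Lemma~\ref{lm-inflate}, the graph $Y_k$ so obtained has $\eg=k-1$ and $\egp=k+1$. Deleting $st$ preserves $\eg$ and lowers $\egp$ by 2, and every other minor-operation lowers $\eg$. Thus $Y_k\in\Hw_k(\egp)$.
\end{proof}

\section{Excluded minors for Euler genus at most 5}

In this section and the next, $H$ is a 2-connected graph with a 2-vertex-cut $\{x,y\}$, and $G=H-xy$. Thus $H$ is $G$ or $G^+$. We write $G$, in any way, as the $xy$-sum of connected graphs $G_1,G_2\in\Gc$ with at least three vertices each.

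\begin{table}[h]
\centering
\begin{tabular}{|c|c|l|l|}
\hline
$\eta$ & $H$ & Both parts belong to & Further condition\\
\hline
0 & $G$ & $\Cc(\egp)$ & \\
1 & $G$ & $\Cc(\egp)\cup\Hw(\eg)$ & \\
2 & $G$ & $\Cc(\egp)\cup\Cc(\eg)\cup\Cas$ & \\
3 or 4 & $G^+$ & $\Cc(\egp)$ & $\eg(G_i/xy)<b_i$ for some $i$\\
\hline
\end{tabular}
\caption{The parts of a graph in $\E_k$, $k\le5$.}
\label{tb-euler}
\end{table}

\begin{theorem}\label{th-euler}
Let $1\le k\le5$. Then $H\in\E_k$ if and only if $b_1+b_2=k+1$ and one of the rows of Table~\ref{tb-euler} holds.
\end{theorem}

\begin{proof}
If a part has a cutedge, then both conditions fail, by Lemma~\ref{lm-cutedge} and Theorem~\ref{th-richter}. So we may assume that the parts remain connected under every minor-operation. Put
\[
\alpha=a_1+a_2+2-k,\qquad \beta=b_1+b_2-k,
\]
so that $\eta=\beta-\alpha+2$. Note that $H\in\E_k$ implies $\eg(H)\le k+2\le7$, by \eqref{eq-handle}.

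Suppose first that $H=G^+$, so that $\eg(H)=b_1+b_2$. If $H\in\E_k$, then $\beta\ge1$, and every minor-operation in a part lowers $\egp$ of that part by at least $\beta$. If $\beta\ge2$, then Theorem~\ref{th-hoppers} gives $\eg(H)\ge10$, a contradiction. So we may assume that $\beta=1$. All minor-operations in the parts lower $\eg(H)$ precisely when both parts are $\egp$-critical. By Theorem~\ref{th-richter}, deleting $xy$ lowers $\eg(H)$ precisely when $\eta\ge3$. Finally, $\eg(H/xy)=\eg(G_1/xy)+\eg(G_2/xy)$ and $\eg(G_i/xy)\le b_i$. This gives the last row.

Suppose now that $H=G$. By Theorem~\ref{th-richter}, $H\in\E_k$ if and only if $\alpha,\beta\ge1$ and
\begin{equation}\label{eq-drop}
\text{in each part, every minor-operation lowers $\eg$ by at least $\alpha$ or $\egp$ by at least $\beta$.}
\end{equation}
We show that these conditions force $\beta=1$. If $\alpha,\beta\ge2$, then Lemma~\ref{lm-mixed} gives $a_i\ge3$ and $b_i\ge4$. Hence $\eg(H)\ge8$, a contradiction.

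Suppose that $\alpha=1$ and $\beta\ge2$. Then $\eta=\beta+1\ge3$, and we may assume that $\theta_1=2$ and $\theta_2=\beta-1>0$. An operation that lowers $b_2$ by at least $\beta$ also lowers $a_2$. So $G_2$ is $\eg$-critical, and $a_2\ge3$ by Lemma~\ref{lm-known}. The part $G_1$ is $\eg$-critical or a weak $\egp$-hopper, so $a_1\ge2$ by Lemma~\ref{lm-known} and Theorem~\ref{th-weak-empty}. This contradicts $a_1+a_2=k-1\le4$.

Thus $\beta=1$ and $\alpha=3-\eta$, so $\alpha\ge1$ means that $\eta\le2$. An operation that lowers $\eg$ by at least 3 also lowers $\egp$. Hence for $\eta=0$, condition \eqref{eq-drop} says that both parts are $\egp$-critical. For $\eta=1$ and $\eta=2$, it is equivalent to the corresponding row by the definitions of weak $\eg$-hoppers and cascades.
\end{proof}

\section{Nonorientable surfaces}

We begin with the criterion that holds in every genus. For $t\in\{0,1,2\}$, define parameters
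\[
P_{t,0}=\min\{\eg+2-t,\ \egp\},\qquad P_{t,1}=\min\{\eg+2-t,\ \nogp\}.
\]
Here $P_{0,0}=\egp$, $P_{0,1}=\nogp$ and $P_{2,0}=P_{2,1}=\eg$. Let $\F_r(P)$ be the class of graphs $X\in\Gc$ such that $P(X)>r$ and $P(\mu X)\le r$ for every minor-operation $\mu$.

\begin{theorem}\label{th-all}
Let $k\ge1$, and let $(i,j)$ range over $(1,2)$ and $(2,1)$.
\begin{enumerate}[label=\rm(\roman*)]
\item $G\in\Forb(\NN_k)$ if and only if $G_i\in\F_{k-b_j}(P_{\theta_j,\sigma_j})$ for both pairs.
\item $G^+\in\Forb(\NN_k)$ if and only if $G_i\in\F_{k-b_j}(P_{0,\sigma_j})$ for both pairs, $a_1+a_2+2\le k$, and
\[
\eg(G_1/xy)+\eg(G_2/xy)+\sigma(G_1/xy)\,\sigma(G_2/xy)\le k.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{th-richter} can be written as
\[
\nog(G)=b_j+P_{\theta_j,\sigma_j}(G_i),\qquad \nog(G^+)=b_j+P_{0,\sigma_j}(G_i).
\]
If a part has a cutedge, then both sides of each equivalence fail by Lemma~\ref{lm-cutedge}. Otherwise these identities remain valid after any minor-operation in $G_i$. This proves (i). In (ii), the conditions on the parts likewise say that $\nog(G^+)>k$ and that every minor-operation in a part yields a graph embeddable in $\NN_k$. Given this, the two inequalities say that $G$ and $G/xy$ embed in $\NN_k$, by Theorems~\ref{th-richter} and~\ref{th-blocks}.
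\end{proof}

For small $k$, the results on hoppers turn this criterion into our main theorem.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|l|l|l|}
\hline
$(\theta_1,\theta_2)$ & $H$ & $G_1$ & $G_2$ & Further condition\\
\hline
$(0,0)$ & $G$ & $\Cc(\nogp)$ & $\Cc(\nogp)$ & \\
$(0,1)$ & $G$ & $\Cc(P_{1,1})$ & $\Cc(\nogp)$ & \\
$(1,1)$ & $G^+$ & $\Cc(\nogp)$ & $\Cc(\nogp)$ & some $G_i/xy$ embeds in $\NN_2$\\
\hline
\end{tabular}
\caption{The additional obstructions for $\NN_4$.}
\label{tb-four}
\end{table}

\begin{theorem}\label{th-main}
Let $1\le k\le5$. Then $H\in\Forb(\NN_k)$ if and only if one of the following holds.
\begin{enumerate}[label=\rm(\Alph*)]
\item Both $G_1^+$ and $G_2^+$ embed in $\NN_k$, $b_1+b_2=k+1$, and a row of Table~\ref{tb-euler} holds.
\item $k=4$, both $G_1^+$ and $G_2^+$ embed in the torus but not in the Klein bottle, and, up to the order of the parts, a row of Table~\ref{tb-four} holds.
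\end{enumerate}
\end{theorem}

\begin{proof}
First consider the special case in which $k=4$, $b_1=b_2=2$ and $\sigma_1=\sigma_2=1$. This says exactly that $k=4$ and both graphs $G_i^+$ embed in the torus but not in the Klein bottle. Here $\theta_i\le1$, since $\nogp\le\eg+2$. We have $P_{\theta_j,1}(G_i)=\min\{4-\eta,3\}$, so Theorem~\ref{th-all}(i) gives the first two rows of Table~\ref{tb-four}. In Theorem~\ref{th-all}(ii), the first inequality means that $\eta=2$. Since $\eg(G_i/xy)\le2$, the second inequality fails precisely when neither $G_i/xy$ embeds in $\NN_2$. This gives the third row. So in the special case, $H\in\Forb(\NN_4)$ if and only if (B) holds.

Now let $H\in\Forb(\NN_k)$. Each $G_i^+$ is a proper minor of $H$, so $b_i+\sigma_i\le k$. On the other hand, $b_1+b_2+\sigma_1\sigma_2\ge\nog(H)>k$. It follows that $b_1,b_2\ge1$. If $b_1+b_2\le k$, then $\sigma_1=\sigma_2=1$, and $k=b_1+b_2$ is a sum of two positive even numbers. This is the special case. If $b_1+b_2>k$, then Theorem~\ref{th-richter} and $\nog(H)>k$ imply that $\eg(H)>k$. Hence $H\in\E_k$, and Theorem~\ref{th-euler} gives (A).

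Finally, suppose that (A) holds. Then $H\in\E_k$ by Theorem~\ref{th-euler}, and we are done if $k$ is odd. Let $k$ be even. We claim that $\sigma_1=\sigma_2=0$. If $\sigma_i=1$, then $b_i$ is even and $1\le b_i\le k-1$, so $b_i=2$. By Table~\ref{tb-euler} and Lemma~\ref{lm-known}(i), we have $G_i\in\Cc_1(\eg)\cup\Cc_1(\egp)\cup\Cas_1$. Then Lemma~\ref{lm-known}(ii) gives $\sigma_i=0$, which proves the claim.

As in \cite[Lemma~6.4]{MS1}, Theorem~\ref{th-richter} now gives $\nog(\mu H)=\eg(\mu H)\le k$ for every minor-operation $\mu$ other than the contraction of $xy$. By Theorem~\ref{th-blocks}, the same holds for this contraction unless $\sigma(G_1/xy)=\sigma(G_2/xy)=1$. In that case $\eg(G_i/xy)+1\le\nogp(G_i)=b_i$, and so $\nog(H/xy)\le b_1+b_2-1=k$. Thus $H\in\Forb(\NN_k)$.
\end{proof}

Case (B) does occur. Take $G_1=G_2=K_7-xy$. The graph $K_7$ is toroidal and does not embed in the Klein bottle~\cite{Franklin}. The graph $K_7-e$ has too many edges for the projective plane, so $\theta_i=0$. It does embed in the Klein bottle: in the triangulation of the projective plane by $K_6$, use a crosscap to join two faces with exactly one common vertex, and place the seventh vertex in the new face. Hence $G_i\in\Cc(\nogp)$, and the first row of Table~\ref{tb-four} holds.

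The next corollary shows that weak hoppers cannot be omitted from Table~\ref{tb-euler} once $k\ge3$, and that some bound on $k$ is necessary.

\begin{corollary}\label{cr-sharp}
\leavevmode
\begin{enumerate}[label=\rm(\roman*)]
\item For every $k\ge3$, some graph of connectivity 2 in $\E_k\cap\Forb(\NN_k)$ has $\eta=1$ and a weak $\eg$-hopper as a part.
\item For every $k\ge24$, some graph of connectivity 2 in $\E_k\cap\Forb(\NN_k)$ has $b_1+b_2=k+2$ and a weak $\egp$-hopper as a part.
\end{enumerate}
\end{corollary}

\begin{proof}
We use the graphs from the proof of Theorem~\ref{th-weak-exist}. In both cases below the graphs $G_i^+$ are 2-connected and the parts have no cutedges. The $xy$-sum $G$ has connectivity 2.

(i) Let $G_1=W_{k-1}$ and $G_2=K_5-xy$. Then $(a_1,b_1)=(k,k)$, $(a_2,b_2)=(0,1)$ and $\sigma_2=0$. The graph $G_1^+$ is a 2-sum with an inflated edge as one part, and this part has odd $\egp$. Hence $\sigma_1=0$ by Theorem~\ref{th-richter}. So $\eg(G)=\nog(G)=\min\{k+2,k+1\}$. Every minor-operation lowers the first term by 2 or the second term by at least 1.

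(ii) Let $G_1=Y_{k-8}$. Let $G_2$ be obtained from $K_{3,3}$ by deleting an edge $xy$ and inflating the other eight edges. Then $(a_1,b_1)=(k-9,k-7)$, $(a_2,b_2)=(8,9)$ and $\sigma_2=0$, and $G_2$ is $\eg$-critical by Lemma~\ref{lm-inflate}. So $\eg(G)=\nog(G)=\min\{k+1,k+2\}$. Every minor-operation lowers the first term by at least 1 or the second term by 2.
\end{proof}

We do not know whether Theorem~\ref{th-euler} holds for $6\le k\le23$.

\section{Edge deletions and the Fano plane}\label{sc-fano}

We conclude by determining what remains of Theorem~\ref{th-hoppers} when only deletions are considered.

\begin{lemma}\label{lm-deletion}
If $H$ has an edge and $\eg(H-e)=\eg(H)-2$ for every edge $e$, then $\eg(H)\ge4$.
\end{lemma}

\begin{proof}
Pass to a nonplanar block and suppress the vertices of degree 2. This preserves the hypothesis, which rules out parallel edges. So we may assume that $H$ is simple and 2-connected, with minimum degree at least 3. By Lemma~\ref{lm-crosscap}(i), $H$ is triangle-free and no 4-cycle contains a cubic vertex. If $uvpzq$ is a 5-cycle in which $p$ and $q$ are cubic, then in every embedding of $H-uv$ the vertex $z$ lies on a face with $v$ and on a face with $u$. This is impossible by the same lemma. Hence every 5-cycle has at most two cubic vertices.

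Give each vertex $p$ the weight $\omega(p)=\frac12-\frac1{\deg_H p}$. This is $\frac16$ for a cubic vertex and at least $\frac14$ otherwise. Take an embedding of $H-uv$ of minimum Euler genus, with $F$ faces. By the first paragraph, the weights along each facial walk add up to at least 1. If $H$ has $n$ vertices and $m$ edges, then
\[
F\le\sum_p\omega(p)\deg_Hp-\omega(u)-\omega(v)<m-n.
\]
Thus $n-(m-1)+F\le0$, and $\eg(H-uv)\ge2$.
\end{proof}

Let $J$ be the graph whose vertices are the points and lines of the Fano plane, a point being adjacent to the lines that do not contain it. It is known as the \emph{co-Heawood graph}. It is bipartite, 4-regular and edge-transitive, with 14 vertices and 28 edges.

\begin{theorem}\label{th-fano}
The graph $J$ has Euler genus 4, and $J-e$ is toroidal for every edge $e$. Hence the bound in Lemma~\ref{lm-deletion} is sharp.
\end{theorem}

\begin{proof}
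Take indices modulo 3. Name the points $p,q_i,r_i$ so that the lines are
\[
P=\{r_1,r_2,r_3\},\qquad Q_i=\{r_i,q_{i+1},q_{i+2}\},\qquad R_i=\{p,q_i,r_i\}.
\]
The twelve directed 4-cycles
\[
p\,Q_i\,r_{i+2}\,Q_{i+1},\qquad P\,q_i\,R_{i+2}\,q_{i+1},\qquad q_i\,Q_i\,r_{i+1}\,R_{i+2},\qquad Q_i\,q_i\,R_{i+1}\,r_{i+2}
\]
and the hexagon $r_1R_3r_2R_1r_3R_2$ traverse every edge of $J-pP$ once in each direction. They induce the cyclic orders $(Q_1,Q_2,Q_3)$ at $p$, $(p,r_{i+1},q_i,r_{i+2})$ at $Q_i$, and $(Q_{i+1},Q_{i+2},R_{i+1},R_{i+2})$ at $r_i$, up to reversal. The orders at the other vertices are obtained by exchanging upper and lower case. So these cycles are the faces of an orientable embedding with Euler characteristic $14-27+13=0$. By edge-transitivity, every $J-e$ is toroidal, and $\eg(J)\le4$.

For the lower bound, let a \emph{flag} be an incident pair $(r,L)$ of a point and a line. The two other points on $L$ and the two other lines through $r$ form a 4-cycle $C(r,L)$ of $J$. Any two points are missed by exactly two lines, so this is a bijection between the 21 flags and the 4-cycles of $J$. Fix a cellular embedding of $J$, and let $N$ be the set of flags whose cycles are not faces. We claim that $|N|\ge11$.

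Let $p$ be any point. A line $L=\{p,q,r\}$ splits the four neighbors of $p$ into the two lines through $q$ and the two lines through $r$. The three lines through $p$ give all three splittings into pairs. For one of them, the pairs are the two pairs of nonconsecutive neighbors in the rotation at $p$. For this line, neither $C(q,L)$ nor $C(r,L)$ is a face. Therefore
\begin{equation}\label{eq-flags}
\text{every point $p$ lies on a line whose two flags not involving $p$ belong to $N$.}
\end{equation}
The dual statement holds as well.

Suppose that $|N|\le10$. Call a point or a line \emph{full} if its three flags belong to $N$. By \eqref{eq-flags}, each point on no full line requires its own line with exactly two flags in $N$. With no full line this gives $|N|\ge14$. With exactly one full line it gives $|N|\ge3+8$, and with exactly three nonconcurrent full lines it gives $|N|\ge9+2$. Four full lines give $|N|\ge12$. Two possibilities remain:
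\begin{enumerate}[label=(\alph*)]
\item there are two full lines, and the flags of $N$ involve exactly four lines;
\item there are three concurrent full lines, and $N$ has at most one further flag.
\end{enumerate}
By duality, there are also at least two full points. This excludes (b), where only the common point is full. The dual of (b) is excluded in the same way. Hence the dual of (a) holds, and the flags of $N$ involve only four points. But two full lines contain five points. This proves the claim.

So at most 10 faces have length 4, and all other faces have length at least 6. If there are $F$ faces, then $56\ge6F-20$, and so $F\le12$. The Euler genus of the embedding is at least $2-14+28-12=4$.
\end{proof}

Thus Corollary~\ref{cr-three} fails for subgraph-minimal obstructions for the torus and for Euler genus 2. The same graph answers the deletion form of the question of Archdeacon, Richter and \v{S}ir\'a\v{n}.

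\begin{corollary}
Let $H$ consist of two copies of $J$ with one common vertex. Then $\nog(H)=8$, and $\nog(H-e)=6$ for every edge $e$. Thus $H$ is a subgraph-minimal obstruction for both $\NN_6$ and $\NN_7$.
\end{corollary}

\begin{proof}
By Theorem~\ref{th-fano} and \eqref{eq-handle}, we have $\eg(J-e)=2$ and $\nog(J)=\eg(J)=4$. So $\sigma(J)=0$, and Theorem~\ref{th-blocks} gives both values.
\end{proof}

\end{document}
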